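\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\1}{{\bf 1}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\bx}{{\bf x}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bD}{{\bf D}}
\newcommand{\cac}{\mathcal C}
\newcommand{\cg}{\mathcal G}
\newcommand{\cn}{\mathcal N}
\newcommand{\cw}{\mathcal W}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp weak approximation of a fractional SDE]
{Weak approximation of a fractional SDE:\\ optimal range and exact rate}
\author{Claude}
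\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Kac--Stroock and Donsker approximations of a differential system driven by a
Liouville fractional Brownian motion with Hurst parameter $H<1/2$. Their convergence in law was
known for $H>1/3$, without a rate. We prove that it holds for all $H>1/4$ and fails for
$H\le 1/4$. For $H>1/4$ we also determine, up to constant factors, the Wasserstein distance to the
limit in every $\ga$-H\"older norm with $1/2-H<\ga<H$. The main tool is an inequality bounding the
error on the solution by the error on the driving path alone, for drivers which need not be Gaussian.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Coutin and Qian \cite{CQ}, rough path theory gives a canonical meaning to the equation
\begin{equation}\label{eq:sde}
dy_t=\si(y_t)\,dB_t+b(y_t)\,dt,\qquad y_0=a\in\R^n,\quad t\in[0,1],
\end{equation}
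when $B$ is a $d$-dimensional fractional Brownian motion (fBm) with Hurst parameter $H>1/4$. Here
$\si:\R^n\to\R^{n\times d}$ and $b:\R^n\to\R^n$ are smooth, and bounded along with all their derivatives.
Other time horizons reduce to $[0,1]$ by scaling. This article deals with the diffusion approximation problem
for \eqref{eq:sde}: if $B$ is replaced by a regular process built from an elementary noise, how far is
the law of the resulting solution from that of $y$?

For Gaussian approximations much is known in the whole range $H>1/4$. Convergence is proved in
\cite{CQ,FV}, and rates are obtained in \cite{FR,RX,BFRS,GK}. Those rates rest on the assumption that the
approximation and its limit are jointly Gaussian.

For non-Gaussian approximations, the closest results are due to Bardina, Nourdin, Rovira and Tindel
\cite{BNRT}, who treat the Kac--Stroock noise, and to Bardina, Rovira and Tindel \cite{BRT}, who treat
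random walks with bounded steps. Both papers prove convergence in law for $1/3<H<1/2$, and neither gives a
rate. Garz\'on, Gorostiza and Le\'on \cite{GGL} obtain rates for transport approximations of scalar
equations, where the Doss--Sussmann representation removes the need for iterated integrals. Other
non-Gaussian limit theorems in rough path topology, such as \cite{CD,EKP}, have a Brownian limit. For systems
driven by the schemes of \cite{BNRT,BRT}, we know of no result when $H\le1/3$, and of no rate for any $H<1/2$.

We now describe the setting. Let $0<H<1/2$, let $W$ be a $d$-dimensional Wiener process, and let
$$
B_t=\int_0^t(t-r)^{H-\frac12}\,dW_r
$$
be the Liouville fBm. For $0<\e\le 1/e$, the white noise $\dot W$ is replaced by one of the processes
\begin{equation}\label{eq:noise}
\theta^{\e,i}(r)=\frac1\e(-1)^{N^i(r/\e^2)}
\qquad\text{or}\qquad
\theta^{\e,i}(r)=\frac1\e\,\zeta^i_{\lfloor r/\e^2\rfloor},\qquad i=1,\dots,d.
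\end{equation}
In the first (Kac--Stroock) case, the $N^i$ are independent standard Poisson
processes.\footnote{The definition in the arXiv version of \cite{BNRT} reads $N^i(r/\e)$. This is a misprint:
the computations in its last section use $N^i(r/\e^2)$, which is the scaling that produces white noise.}
In the second (Donsker) case, the $\zeta^i_j$ are i.i.d., bounded, centered and of variance one.
Given a shift $\eta\ge0$, we put
\begin{equation}\label{eq:X}
X^{\e,\eta}_t=\int_0^t(t+\eta-r)^{H-\frac12}\theta^\e(r)\,dr .
\end{equation}
This path is absolutely continuous, and we call $y^{\e,\eta}$ the solution of the ordinary equation
$$
dy^{\e,\eta}_t=\si(y^{\e,\eta}_t)\,dX^{\e,\eta}_t+b(y^{\e,\eta}_t)\,dt,\qquad y^{\e,\eta}_0=a.
$$
The schemes of \cite{BNRT,BRT} correspond to $\eta=\e$. We measure the error by the Wasserstein distance
$$
\cw_{p,\ga}(y^{\e,\eta},y)=\inf\big(E\|y^{\e,\eta}-y\|_\ga^p\big)^{1/p},
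$$
where $\|\cdot\|_\ga$ is the $\ga$-H\"older seminorm and the infimum runs over all couplings of the two laws.
The relevant time scale turns out to be
$$
\tau=\eta+\e^2\log(1/\e).
$$

\begin{theorem}\label{thm:main}
Let $1/4<H<1/2$, $1/2-H<\ga<H$ and $p\ge1$. There are constants $c,C,\tau_0>0$, independent of $\e$ and $\eta$,
such that for $\tau\le\tau_0$,
\begin{equation}\label{eq:upper}
\cw_{p,\ga}(y^{\e,\eta},y)\le C\,\tau^{H-\ga}\sqrt{\log(1/\tau)},
\end{equation}
and, provided $\si(a)\ne0$,
\begin{equation}\label{eq:lower}
\cw_{p,\ga}(y^{\e,\eta},y)\ge c\,\tau^{H-\ga}\sqrt{\log(1/\tau)}.
\end{equation}
In particular, as $(\e,\eta)\to0$, $y^{\e,\eta}$ converges in law to $y$ in $\cac^\ga([0,1];\R^n)$ for every $\ga<H$.
\end{theorem}

The condition $H>1/4$ cannot be weakened, whatever shift is used.

\begin{theorem}\label{thm:div}
Let $0<H\le1/4$, $n=d=2$, $a=0$ and $b=0$. There are a smooth $\si$, bounded along with all its derivatives, and
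$c_0>0$ such that for every $A>0$,
$$
\liminf_{(\e,\eta)\to0}\ \inf_{x\in\R^2}P\big(|y^{\e,\eta}_1-x|>A\big)\ge c_0 .
$$
Thus $y_1^{\e,\eta}$ does not converge in law along any sequence $(\e,\eta)\to0$, even after recentering.
\end{theorem}

The range of $\ga$ in Theorem \ref{thm:main} contains $[1/4,H)$, and hence all exponents considered in
\cite{BNRT,BRT}. For the schemes of those papers, the error is of exact order
$\e^{H-\ga}\sqrt{\log(1/\e)}$. Without the shift it is of exact order
$\e^{2(H-\ga)}(\log(1/\e))^{H-\ga+1/2}$, so the same noise yields twice the exponent.
For $\ga\le1/2-H$, and for the uniform norm, \eqref{eq:upper} gives the bound $C\tau^{\lambda}$ for every
$\lambda<2H-1/2$. This is the exponent obtained in \cite{FR} for piecewise linear approximations of fBm.
We do not claim that it is optimal among all couplings. Theorem \ref{thm:div} is a non-Gaussian counterpart of
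the divergence of the L\'evy area found in \cite{CQ}. In the Gaussian case Hairer \cite{Ha} obtains a limit
after damping the noise, a question which we leave aside.

Two difficulties have to be overcome in the proof of Theorem \ref{thm:main}.
\begin{enumerate}
\item Strong approximation theorems couple $X^{\e,\eta}$ with $B$, but they say nothing about iterated
integrals, and the joint law they produce is not explicit. We show in Theorem~\ref{thm:transfer} that no such
information is needed: for \emph{any} coupling made component by component, the moments of
$\|y^{\e,\eta}-y\|_\ga$ are bounded linearly by those of $\|X^{\e,\eta}-B\|_\ga$. The idea is to arrange every
iterated integral so that the error appears in the integrand, and is integrated against an independent component.
\item The lower bound must hold for all couplings. We obtain it from the largest increment over steps of
length slightly below $\tau$, which is markedly smaller for $y^{\e,\eta}$ than for $y$. The scale
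$\e^2\log(1/\e)$ enters for the same reason as in the Erd\H{o}s--R\'enyi law \cite{ER}.
\end{enumerate}

Section \ref{sec:back} collects the rough path results that we use. Section \ref{sec:approx} reduces
\eqref{eq:upper} to Theorem \ref{thm:transfer}, which is proved in Sections \ref{sec:apriori} and
\ref{sec:comp}. The lower bound is proved in Section \ref{sec:lower}, and Theorem \ref{thm:div} in
Section \ref{sec:div}. Some self-contained technical lemmas are deferred to Section \ref{sec:tech}.

\section{Background on rough paths and fractional SDEs}\label{sec:back}

Throughout the paper we write
$$
\al=\tfrac12-H,\qquad \ka_\eta(t)=(t+\eta)^{-\al}\1_{\{t>0\}},\qquad \nabla_hf=f(\cdot+h)-f,
\qquad |Z|_p=(E|Z|^p)^{1/p}.
$$
Until the end of Section \ref{sec:lower} we assume $1/4<H<1/2$, so that $\al<1/4<H$.
Constants $C$ may change from line to line, and never depend on $\e$, $\eta$ or the time variables.

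\subsection{Increments and iterated integrals}
For a path $x$, a function $g$ of two times, and $0\le s\le u\le t\le1$, we use the notation of \cite{Gu}:
$$
\delta x_{st}=x_t-x_s,\qquad \delta g_{sut}=g_{st}-g_{su}-g_{ut},\qquad
\|g\|_\mu=\sup_{s<t}\frac{|g_{st}|}{(t-s)^\mu},\qquad \|x\|_\mu=\|\delta x\|_\mu .
$$
To accommodate the drift, every $\R^d$-valued driver $x$ is given the extra component $x^0_t=t$.
If $x$ is absolutely continuous and $w=i_1\cdots i_m$ is a word of length $|w|=m\ge1$ in the letters $0,\dots,d$, we set
$$
\bx^w_{st}=\int_{s<u_1<\dots<u_m<t}dx^{i_1}_{u_1}\cdots dx^{i_m}_{u_m}.
$$
These integrals, and therefore their limits, satisfy Chen's relation
\begin{equation}\label{eq:chen}
\delta\bx^w_{sut}=\sum_{w=vv'}\bx^v_{su}\bx^{v'}_{ut}\qquad(v,v'\text{ nonempty}),
\end{equation}
and the shuffle identities $\bx^i\bx^k=\bx^{ik}+\bx^{ki}$ and
\begin{equation}\label{eq:shuffle}
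\begin{gathered}
\bx^{ii}=\tfrac12(\bx^i)^2,\qquad \bx^{iii}=\tfrac16(\bx^i)^3,\\
\bx^{iki}=\bx^i\bx^{ik}-2\bx^{iik},\qquad \bx^{kii}=\bx^{ii}\bx^k-\bx^{iki}-\bx^{iik}.
\end{gathered}
\end{equation}
We call a word $vk$ \emph{simple} if $|v|\in\{1,2\}$ and the letter $k$ does not occur in $v$.
By \eqref{eq:shuffle}, every $\bx^w$ with $|w|\le3$ is a linear combination of products of integrals indexed by
letters and simple words, the lengths in each product adding up to $|w|$.
Reductions of this kind are used in \cite{FV,FR}.

\subsection{Rough differential equations}
A control is a continuous superadditive function $\om(s,t)\ge0$ which vanishes on the diagonal.
The next statement is contained in \cite[Theorems 10.14 and 10.26, Corollary 10.15]{FVbk}.

\begin{theorem}\label{thm:rde}
Let $0<\ga<1/2$. Let $\bx,\bar\bx$ be geometric $1/\ga$-rough paths on $[s,t]$, let $\om$ be a control, and assume that
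$$
|\bx^w_{uu'}|\vee|\bar\bx^w_{uu'}|\le\om(u,u')^{|w|\ga},\qquad
|\bx^w_{uu'}-\bar\bx^w_{uu'}|\le\rho\,\om(u,u')^{|w|\ga}
$$
for $s\le u\le u'\le t$ and $|w|\le1/\ga$. The equations with coefficients $(b,\si)$ driven by $\bx$ and $\bar\bx$
have unique solutions $z,\bar z$ for given $z_s,\bar z_s$. With $C=C(\ga,\si,b)$, they satisfy
\begin{align}
&|\delta z_{st}|\le C\big(\om(s,t)^\ga\vee\om(s,t)\big),\label{eq:rde1}\\
&|\delta z_{st}-\si(z_s)\delta x_{st}-b(z_s)(t-s)|\le C\om(s,t)^{2\ga}\quad\text{if }\om(s,t)\le1,\label{eq:rde2}\\
&|\delta z_{st}-\delta\bar z_{st}|\le C\big(|z_s-\bar z_s|+\rho\big)\,\om(s,t)^\ga e^{C\om(s,t)}.\label{eq:rde3}
\end{align}
\end{theorem}

These solutions are limits of solutions of ordinary equations. They do not change when $\ga$ is lowered, and they are
the ordinary solutions when the driver is absolutely continuous.

\subsection{Application to the Liouville fBm}
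Let $B^{(j)}$ be the piecewise linear interpolation of $B$ with mesh $2^{-j}$. We need two facts about the
standard fBm, valid for $1/4<\beta<H$.
\begin{itemize}
\item The lifts of its dyadic interpolations converge almost surely in $1/\beta$-variation \cite{CQ}.
\item The interval $[0,1]$ can be cut into a random number $\cn_0$ of intervals, on each of which the
$1/\beta$-variation of the limit is bounded by a fixed constant. Moreover $P(\cn_0>x)\le C\exp(-cx^{\lambda})$ for some
$\lambda>1$ \cite[Theorem 6.3]{CLL}.
\end{itemize}
They carry over to $B$ as follows.

\begin{proposition}\label{prop:fbm}
Almost surely, $\bB^{(j),w}$ converges uniformly to a limit $\bB^w$ for every word $w$, and $\bB$ is a geometric
$1/\beta$-rough path for $1/4<\beta<H$. Let $\om_B(s,t)$ be the control given by the $1/\beta$-th power of its
homogeneous $1/\beta$-variation on $[s,t]$. Then
\begin{equation}\label{eq:omB}
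|\bB^w_{st}|\le C_w\,\om_B(s,t)^{|w|\beta}.
\end{equation}
On an extension of the probability space, $[0,1]$ can be cut into $\cn$ intervals on each of which
$\om_B\le C$, where $Ee^{\lambda\cn}<\infty$ for all $\lambda>0$.
\end{proposition}

\begin{proof}
Extend $W$ to negative times and put $R_t=\int_{-\infty}^0((t-r)^{-\al}-(-r)^{-\al})\,dW_r$. By the
Mandelbrot--Van Ness representation, $\tilde B=B+R$ is a multiple of a standard fBm. The derivative $\dot R_t$ is
Gaussian with $|\dot R_t|_2=Ct^{H-1}$. Hence the path $f_t=(t,-R_t)$ is absolutely continuous, and its total variation
has $L^p$ norm at most $C\sqrt p$ for all $p\ge1$.

The path $(t,B_t)$ is the translate of $(0,\tilde B_t)$ by $f$, and the dyadic interpolations of $f$ converge to $f$ in
total variation. Translation of a rough path by a path of bounded variation is jointly continuous. On each interval,
the $1/\beta$-variation of the translate is at most a constant times the sum of the $1/\beta$-variation of the rough path
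and the total variation of the path \cite[Section 9.4]{FVbk}. This gives the convergence for $|w|\le1/\beta$.
Lyons' extension theorem \cite[Section 9.1]{FVbk} gives it for longer words, together with \eqref{eq:omB}.
Finally, refine the partition attached to $\tilde B$ by the times at which the variation of $f$ on $[0,t]$ is an integer.
\end{proof}

The solution $y$ of \eqref{eq:sde} is the one driven by $\bB$. For $H>1/3$ it is the process considered in
\cite{BNRT}; see Remark \ref{rem:same}.

\section{Approximating sequence}\label{sec:approx}

We first isolate the property of $X^{\e,\eta}$ which governs its iterated integrals. For a function $F$ on an interval $[s,t]$, put
$$
[F]_\nu=\sup_{[s,t]}|F|+(t-s)^\nu\sup_{s\le u<u'\le t}\frac{|F_{u'}-F_u|}{(u'-u)^\nu}.
$$
This quantity increases with $\nu$, and $[FG]_\nu\le[F]_\nu[G]_\nu$.

\begin{hypothesis}\label{hyp}
The process $X=(X^1,\dots,X^d)$ starts from $0$ and has independent, absolutely continuous components.
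For all $\nu\in(\al,H)$ and $p\ge1$ there is a constant $A_{p,\nu}\ge1$ such that
\begin{equation}\label{eq:hyp}
\Big|\int_s^tF_u\,dX^i_u\Big|_p\le A_{p,\nu}\,[F]_\nu\,(t-s)^H
\end{equation}
for all $i$, all $0\le s<t\le1$ and all deterministic $\nu$-H\"older functions $F$ on $[s,t]$.
\end{hypothesis}

Inequality \eqref{eq:hyp} is trivially true for $X^0_t=t$. By conditioning, it extends to a random $F$ which is
\emph{independent of $X^i$}, with $[F]_\nu$ replaced by its $L^p$ norm. We shall mostly use it in that form.
By Lemma \ref{lem:hyp}, both $X^{\e,\eta}$ and $B^{(j)}$ satisfy Hypothesis \ref{hyp}, with constants independent of $\e$, $\eta$ and $j$.

\begin{theorem}\label{thm:transfer}
Let $X$ satisfy Hypothesis \ref{hyp}, and let $y^X$ solve \eqref{eq:sde} with $X$ in place of $B$. Suppose that $X$ and $B$
are defined on the same space, and that the $d$ pairs $(X^i,B^i)$ are independent. Let $\al<\ga<H$. For every $p\ge1$ and
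every word $w$ there are $q,C<\infty$ such that
$$
\big|\,\|\bX^w-\bB^w\|_{|w|\ga}\big|_p+\big|\,\|y^X-y\|_\ga\big|_p\le C\,\big|\,\|X-B\|_\ga\big|_q .
$$
The exponent $q$ does not depend on $X$, and $C$ depends on $X$ only through the constants in \eqref{eq:hyp}.
\end{theorem}

Nothing is assumed about the joint law of $X^i$ and $B^i$. The same exponent $\ga$ appears on both sides, which is what
allows us to keep track of logarithmic factors. The upper bound \eqref{eq:upper} follows at once from
Theorem \ref{thm:transfer} and the next proposition.

\begin{proposition}\label{prop:first}
For each $\e$ there is a coupling of $\theta^\e$ and $W$, with independent pairs $(\theta^{\e,i},W^i)$, such that for
$0<\ga<H$, $q\ge1$ and $\tau\le1/e$,
$$
\big|\,\|X^{\e,\eta}-B\|_\ga\big|_q\le C\tau^{H-\ga}\sqrt{\log(1/\tau)}.
$$
\end{proposition}

\begin{proof}
Take $d$ independent copies of the coupling of Lemma \ref{lem:noise}(b), and let $Z$ be one component of $X^{\e,\eta}-B$.
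We use the following elementary fact. If $|Z_i|_p\le\sqrt p$ for all $p\ge1$ and $i\le m$, then
\begin{equation}\label{eq:max}
\big|\max_{i\le m}|Z_i|\big|_p\le e\sqrt{p+\log m}.
\end{equation}
Indeed, for $p'=p+\log m$ the left side is at most $m^{1/p'}\sqrt{p'}$.

\smallskip\noindent{\it (i) Short increments.}
Lemmas \ref{lem:noise}(a) and \ref{lem:kernel} give $|\delta Z_{st}|_p\le C\sqrt p\,(t-s)^H$ for all $p\ge 1$.
Let $G_j$ be the largest value of $|\delta Z|$ over the dyadic intervals of length $2^{-j}$. Then
$|G_j|_q\le C2^{-jH}\sqrt{j+1}$ by \eqref{eq:max}, while $|\delta Z_{st}|\le2\sum_{2^{-j}\le t-s}G_j$. Therefore
$S=\sup_{0<t-s\le\tau}|\delta Z_{st}|/(t-s)^\ga$ satisfies
$$
|S|_q\le C\sum_{2^{-j}\le\tau}2^{-j(H-\ga)}\sqrt{j+1}\le C\tau^{H-\ga}\sqrt{\log(1/\tau)}.
$$

\noindent{\it (ii) Values on a grid.}
With $U_t=\int_0^t\theta^\e(r)dr-W_t$, we have
$$
Z_t=\int_0^t(\ka_\eta-\ka_\tau)(t-r)\theta^\e(r)\,dr+\int_0^t(\ka_\tau-\ka_0)(t-r)\,dW_r+\int_0^t\ka_\tau(t-r)\,dU_r .
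$$
Since $0\le\ka_\eta-\ka_\tau\le\ka_0-\ka_\tau$, the same two lemmas bound the $L^p$ norms of the first two terms by
$C\sqrt p\,\tau^H$. An integration by parts bounds the third term by $2\tau^{-\al}\sup|U|$, whose $L^q$ norm is at most
$C\tau^{-\al}\e L$, where $L=\log(1/\e)$. Now $x\log(1/x)$ increases on $(0,1/e]$, and $\e^2L\le\tau\wedge\e$. Hence
$$
\tau\log(1/\tau)\ge\e^2L\log\frac1{\e^2L}\ge\e^2L^2 .
$$
Together with \eqref{eq:max}, this shows that $S'=\max_{i\le1/\tau}|Z_{i\tau}|$ satisfies $|S'|_q\le C\tau^H\sqrt{\log(1/\tau)}$.
We conclude by noting that $\|Z\|_\ga\le2S+2\tau^{-\ga}S'$.
\end{proof}

\section{A priori bounds in Theorem \ref{thm:transfer}}\label{sec:apriori}

In this section and the next one, $\ell$ stands for $t-s$. The following proposition extends to all orders the
conditioning argument applied to the L\'evy area in \cite[Section 4]{BNRT}.

\begin{proposition}\label{prop:apriori}
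Let $X$ satisfy Hypothesis \ref{hyp}, and let $1/4<\beta<H$. For every word $w$ and every $p\ge 1$, the $L^p$ norm of
$\|\bX^w\|_{|w|\beta}$ is bounded in terms of the constants in \eqref{eq:hyp}. All moments of $\|\bB^w\|_{|w|\beta}$ are finite as well.
\end{proposition}

\begin{proof}
We argue by induction on $m=|w|$, and may take $p>1/(H-\beta)$. For $m=1$, use \eqref{eq:hyp} with $F=1$ and
Lemma \ref{lem:incr}(a). For $m\ge2$, put $M=1+\sum_{|v|<m}\|\bX^v\|_{|v|\beta}$. By \eqref{eq:chen},
$$
|\delta\bX^w_{sut}|\le CM^2\ell^{m\beta}.
$$
If $w=vk$ is simple, then $\bX^w_{st}=\int_s^t\bX^v_{su}\,dX^k_u$. The integrand is independent of $X^k$, and
\eqref{eq:chen} gives $[\bX^v_{s\cdot}]_\beta\le CM^2\ell^{(m-1)\beta}$. Thus \eqref{eq:hyp} yields
$|\bX^w_{st}|_p\le C\ell^{m\beta+H-\beta}$, and Lemma \ref{lem:incr}(a) applies. The other words of length two or three
are handled by \eqref{eq:shuffle}. If $m\ge4$, then $m\beta>1$ and Lemma \ref{lem:incr}(b) applies. Its condition on
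Riemann sums holds because $|\bX^w_{st}|$ is bounded by the $m$-th power of the variation of $(X^0,\dots,X^d)$ on $[s,t]$.

The claim about $\bB$ follows by taking $X=B^{(j)}$ and using Fatou's lemma.
\end{proof}

As a consequence, only the last integrator of a simple word needs to be regularized.

\begin{lemma}\label{lem:repr}
For a simple word $vk$ and $s<t$, we have
$\bB^{vk}_{st}=\lim_j\int_s^t\bB^v_{su}\,dB^{(j),k}_u$ in every $L^p$.
\end{lemma}

\begin{proof}
By Propositions \ref{prop:fbm} and \ref{prop:apriori}, $\bB^{(j),vk}_{st}\to\bB^{vk}_{st}$ in every $L^p$.
It remains to show that $\int_s^tF^j\,dB^{(j),k}\to0$, where $F^j=\bB^{(j),v}_{s\cdot}-\bB^v_{s\cdot}$ is independent of $B^k$.
The same propositions show that $\sup|F^j|\to0$ and that $[F^j]_\beta$ stays bounded, both in every $L^p$.
For $\al<\nu<\beta$ we have $[F^j]_\nu\le C(\sup|F^j|)^{1-\nu/\beta}[F^j]_\beta^{\nu/\beta}$, so \eqref{eq:hyp} for $B^{(j)}$ gives the result.
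\end{proof}

\section{Comparison estimates in Theorem \ref{thm:transfer}}\label{sec:comp}

Fix $\ga\in(\al,H)$. Since $\ga+3H>1/2+2H>1$, we can also fix $\beta$ with
$$
\ga\vee\tfrac14<\beta<H,\qquad \ga+3\beta>1 .
$$
The next lemma integrates $\bB^v$ against a path of which only the $\ga$-H\"older norm is controlled. As $\ga+H<1$, it does not
follow from Young's inequality.

\begin{lemma}\label{lem:dual}
Let $f$ be a deterministic, absolutely continuous real function, and let $|v|\in\{1,2\}$. For every $p\ge1$,
$$
\Big|\int_s^t\bB^v_{su}\,df_u\Big|_p\le C\|f\|_\ga\,\ell^{\,\ga+(|v|-1)\beta+H}.
$$
\end{lemma}

\begin{proof}
Put $G_u=f_t-f_u$, so that $[G]_\ga\le2\|f\|_\ga\ell^\ga$.

\smallskip\noindent{\it (i) No repeated letter.}
If $v=k$, or if $v=ik$ with $i\ne k$, an integration by parts shows that $\int_s^t\bB^{(j),v}_{su}\,df_u$ equals
$$
\int_s^tG_u\,dB^{(j),k}_u,\qquad\text{respectively}\qquad\int_s^tG_u\,\delta B^{(j),i}_{su}\,dB^{(j),k}_u .
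$$
We have $[\delta B^{(j),i}_{s\cdot}]_\ga\le2\|B^{(j),i}\|_\beta\,\ell^\beta$. Hence \eqref{eq:hyp} with $\nu=\ga$ gives the
required bound uniformly in $j$. We let $j\to\infty$, using the uniform convergence of $\bB^{(j),v}$ and Fatou's lemma.

\smallskip\noindent{\it (ii) The case $v=ii$.}
We must bound $Q=\int_s^t(\delta B^i_{su})^2df_u$. Let $V(u)=E(\delta B^i_{su})^2$. This is $(u-s)^2$ if $i=0$, and otherwise
$$
V(u)=\int_0^s\big((s-r)^{-\al}-(u-r)^{-\al}\big)^2dr+\frac{(u-s)^{2H}}{2H}.
$$
In both cases $V$ is continuous and increasing on $[s,t]$, with $V(s)=0$ and $V(t)\le C\ell^{2H}$. Therefore
$$
|EQ|=\Big|\int_s^tG_u\,dV(u)\Big|\le C\|f\|_\ga\,\ell^{\ga+2H}.
$$
This settles the case $i=0$. For $i\ge1$, let $B'$ be an independent copy of $B^i$. Wick's formula gives
$$
{\rm Var}(Q)=2\int_s^t\!\!\int_s^t\big(E[\delta B^i_{su}\delta B^i_{su'}]\big)^2df_u\,df_{u'}
=2\,E\Big(\int_s^t\delta B^i_{su}\,\delta B'_{su}\,df_u\Big)^2 .
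$$
The product $\delta B^i_{su}\delta B'_{su}$ is the sum of the two mixed iterated integrals of the two-dimensional Liouville
fBm $(B^i,B')$. By step (i), ${\rm Var}(Q)^{1/2}\le C\|f\|_\ga\ell^{\ga+\beta+H}$. Finally $Q-EQ$ belongs to the second Wiener
chaos, so its $L^p$ norm is at most a constant times its $L^2$ norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Put $\Delta=\|X-B\|_\ga$ and $\bD^w=\bX^w-\bB^w$. We say that a random variable $Z$ is \emph{dominated} if, for each $p$, there are
$q$ and $C$ as in the theorem with $|Z|_p\le C|\Delta|_q$. By H\"older's inequality, this property is preserved under
multiplication by a variable all of whose moments are bounded.

\smallskip\noindent{\it (i) The induction.}
We show by induction on $m=|w|$ that
\begin{equation}\label{eq:claim}
\|\bD^w\|_{\mu_m}\ \text{is dominated, where }\mu_m=\ga+(m-1)\beta .
\end{equation}
As $\mu_m\ge m\ga$, this contains the bound on iterated integrals. The use of two exponents $\ga$ and $\beta$ is
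borrowed from the Gaussian theory \cite{FR,RX,GK}.

The case $m=1$ is trivial. For $m\ge2$, put
$$
R=\sum_{|v|<m}\|\bD^v\|_{\mu_{|v|}},\qquad M=1+\sum_{|v|\le m}\big(\|\bX^v\|_{|v|\beta}+\|\bB^v\|_{|v|\beta}\big).
$$
By the induction hypothesis and Proposition \ref{prop:apriori}, $MR$ is dominated. Chen's relation gives
\begin{equation}\label{eq:dD}
\delta\bD^w_{sut}=\sum_{w=vv'}\big(\bD^v_{su}\bX^{v'}_{ut}+\bB^v_{su}\bD^{v'}_{ut}\big),
\qquad\text{so}\qquad|\delta\bD^w_{sut}|\le CMR\,\ell^{\mu_m}.
\end{equation}

\smallskip\noindent{\it (ii) Simple words.}
Let $w=vk$ be simple. By Lemma \ref{lem:repr},
\begin{equation}\label{eq:split}
\bD^w_{st}=\int_s^t\bD^v_{su}\,dX^k_u+\lim_{j\to\infty}\int_s^t\bB^v_{su}\,d\big(X^k-B^{(j),k}\big)_u .
\end{equation}
Both $\bD^v$ and $\bB^v$ are independent of the pair $(X^k,B^k)$.

For $s\le u<u'\le t$ we have $\bD^v_{su'}-\bD^v_{su}=\bD^v_{uu'}+\delta\bD^v_{suu'}$. The last term vanishes if $|v|=1$.
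If $|v|=2$, it is at most $MR(\ell^\ga(u'-u)^\beta+\ell^\beta(u'-u)^\ga)\le2MR\,\ell^\beta(u'-u)^\ga$ in absolute value. In both cases
$$
[\bD^v_{s\cdot}]_\ga\le CMR\,\ell^{\mu_{m-1}}.
$$
We can thus bound the first term of \eqref{eq:split} by \eqref{eq:hyp} with $\nu=\ga$. For the second term we condition on $(X^k,B^k)$ and apply
Lemma \ref{lem:dual}, noting that
$$
\|X^k-B^{(j),k}\|_\ga\le\Delta+C2^{-j(\beta-\ga)}\|B\|_\beta .
$$
Altogether,
$$
|\bD^w_{st}|_p\le C\big(|MR|_p+|\Delta|_p\big)\,\ell^{\,\mu_m+H-\beta}.
$$
For $p>1/(H-\beta)$, this estimate, \eqref{eq:dD} and Lemma \ref{lem:incr}(a) prove \eqref{eq:claim} for $w$.

\smallskip\noindent{\it (iii) Other words.}
If $m\le3$, subtract the identities \eqref{eq:shuffle} for $\bX$ and $\bB$. Then $\bD^w$ becomes a linear combination of products of
total length $m$. Each product has one factor $\bD^v$, with $v$ a letter or a simple word, and its other factors are of the form
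$\bX^{v'}$ or $\bB^{v'}$. This gives \eqref{eq:claim}. If $m\ge4$, then $\mu_m>1$ and $|\bD^w_{st}|\le M\ell^{m\beta}$ with
$m\beta>1$. Hence \eqref{eq:claim} follows from \eqref{eq:dD} and Lemma \ref{lem:incr}(b).

\smallskip\noindent{\it (iv) The solutions.}
We use the partition of \cite{CLL} to obtain an integrable Lipschitz constant, as in \cite{BFRS}. Here the partition is available for
$\bB$ only, so we distinguish two cases. Define $M$ as above with $m=3\vee\lfloor1/\ga\rfloor$, and put
$$
\rho=\sum_{|w|\le1/\ga}\|\bD^w\|_{|w|\ga},\qquad z=y^X-y .
$$
We already know that $\rho$ is dominated.

If $\rho>1$, then \eqref{eq:rde1} with $\om(s,t)=M^{1/\ga}(t-s)$ gives $\|z\|_\ga\le CM^{1/\ga}\le CM^{1/\ga}\rho$.

Suppose that $\rho\le1$, and let $I$ be one of the $\cn$ intervals of Proposition \ref{prop:fbm}. On $I$ we have $\om_B\le C$, so
\eqref{eq:omB} gives $|\bB^w_{st}|\le C\om_B(s,t)^{|w|\ga}$ for $|w|\le1/\ga$. Moreover $|\bD^w_{st}|\le\rho\,\ell^{|w|\ga}$.
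Hence Theorem \ref{thm:rde} applies to $\bX$ and $\bB$ on $I$, with $\om(s,t)=C_1(\om_B(s,t)+t-s)$ for a large deterministic constant $C_1$.
This control is bounded by a constant on $I$, and $\om(s,t)\le CM^{1/\beta}\ell$. By \eqref{eq:rde3},
$$
|\delta z_{st}|\le C\big(|z_s|+\rho\big)\min(1,M\ell^\ga),\qquad s<t\text{ in }I .
$$
In particular $|z|+\rho$ is multiplied by at most a fixed constant $C_2$ across each interval. Since $z_0=0$, we get $\sup|z|+\rho\le C_2^\cn\rho$.
Cutting an arbitrary interval $[s,t]$ at the partition points now gives $\|z\|_\ga\le C\cn C_2^\cn M\rho$.

In both cases, $\|z\|_\ga$ is at most $\rho$ times a variable all of whose moments are bounded. It is therefore dominated.
\end{proof}

\section{Lower bound in Theorem \ref{thm:main}}\label{sec:lower}

Inequality \eqref{eq:lower} is a consequence of the following stronger statement.

\begin{proposition}
Assume $\si(a)\ne0$ and $0<\ga<H$. There is $c>0$ such that, uniformly over all couplings,
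$$
P\Big(\|y^{\e,\eta}-y\|_\ga\ge c\,\tau^{H-\ga}\sqrt{\log(1/\tau)}\Big)\longrightarrow1\qquad\text{as }\tau\to0 .
$$
\end{proposition}

\begin{proof}
Let $h=\lambda\tau$, where the constant $\lambda\in(0,1)$ will be chosen at the end. Put $X=X^{\e,\eta}$ and
$$
m=\lfloor h^{-1/2}\rfloor,\qquad \phi=h^H\sqrt{\log(1/h)},\qquad \Phi(f)=\max_{0\le i<m}|f_{(i+1)h}-f_{ih}| .
$$

\noindent{\it (i) Reduction to the drivers.}
Fix $\beta\in(1/4,H)$. By Proposition \ref{prop:apriori}, Theorem \ref{thm:rde} applies to $\bB$ with exponent $\beta$ and a control
$\Lambda(t-s)$, where $\Lambda\ge1$ has finite moments. If $\Lambda h\le1$ and $s\le\sqrt h$, then \eqref{eq:rde1} and \eqref{eq:rde2} give
$$
|\delta y_{s,s+h}-\si(a)\delta B_{s,s+h}|\le C\Lambda h^{\beta/2}|\delta B_{s,s+h}|+C(\Lambda h)^{2\beta}+Ch .
$$
We have $2\beta>H$, and $\Phi(B)/\phi$ is bounded in $L^1$ by \eqref{eq:max}. The same argument applies to $X$, uniformly in $\e$ and $\eta$.
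Hence, in probability as $\tau\to0$,
\begin{equation}\label{eq:freeze}
\frac{\Phi(y)-\Phi(\si(a)B)}\phi\to0,\qquad\frac{\Phi(y^{\e,\eta})-\Phi(\si(a)X)}\phi\to0 .
\end{equation}

\noindent{\it (ii) The fBm has a large increment.}
Let $v\ne0$ be a row of $\si(a)$. Given $W$ up to time $ih$, the variable $v\cdot\delta B_{ih,(i+1)h}$ is Gaussian with variance
$|v|^2h^{2H}/(2H)\ge|v|^2h^{2H}$. Whatever its conditional mean, the conditional probability that it exceeds $|v|\phi/2$ in absolute value is at least
$P(|G|>\frac12\sqrt{\log(1/h)})$, where $G$ is standard normal. This is at least $h^{1/4}$ for small $h$. Consequently
$$
P\big(\Phi(\si(a)B)\le|v|\phi/2\big)\le(1-h^{1/4})^m\longrightarrow0 .
$$

\noindent{\it (iii) The approximation has none.}
We claim that, for small $h$,
\begin{equation}\label{eq:none}
P\big(\Phi(X)>C\lambda^\al\phi\big)\le h,
\end{equation}
with $C$ independent of $\lambda$. Suppose first that $\eta\ge\tau/2$. By Lemma \ref{lem:kernel},
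$\|\nabla_h\ka_\eta\|_{L^2}\le\sqrt{2h}\,\eta^{-\al}\le C\lambda^\al h^H$. Lemma \ref{lem:noise}(a) and \eqref{eq:max} with
$p=\log(1/h)$ then give $|\Phi(X)|_p\le C\lambda^\al\phi$, and Markov's inequality yields \eqref{eq:none}.

Suppose next that $\eta<\tau/2$. Then $\tau\le2\e^2\log(1/\e)\le\e$, and so $h/\e^2\le2\lambda\log(1/h)$. Since $|\theta^\e|\le C/\e$,
Lemma \ref{lem:kernel} gives the deterministic bound
$$
\Phi(X)\le C\e^{-1}\|\nabla_h\ka_\eta\|_{L^1}\le Ch^H(h/\e^2)^{1/2}\le C\lambda^{1/2}\phi\le C\lambda^\al\phi .
$$

\noindent{\it (iv) Conclusion.}
Choose $\lambda$ so small that $C\lambda^\al|\si(a)|\le|v|/8$. By \eqref{eq:freeze} and steps (ii) and (iii), each of the events
$\{\Phi(y)\ge3|v|\phi/8\}$ and $\{\Phi(y^{\e,\eta})\le|v|\phi/4\}$ has probability tending to one. These two probabilities do not depend on
the coupling. On the intersection of the events,
$$
h^\ga\|y^{\e,\eta}-y\|_\ga\ge\Phi(y)-\Phi(y^{\e,\eta})\ge|v|\phi/8 .
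$$
As $h=\lambda\tau$, the proposition follows.
\end{proof}

\section{Divergence in Theorem \ref{thm:div}}\label{sec:div}

In this section $H\le1/4$, that is, $4\al\ge1$. We write $X=X^{\e,\eta}$ and $Z=\int_0^1X^1_u\,dX^2_u$.

\begin{proof}[Proof of Theorem \ref{thm:div}]
{\it (i) A bilinear form.}
Both noises in \eqref{eq:noise} can be written as $\theta^{\e,i}=\e^{-1}\sum_I\zeta^i_I\1_I$, where $I$ runs over a partition
$\Pi^i$ of $\R_+$ into intervals. In the Donsker case the intervals have length $\e^2$. In the Kac--Stroock case their lengths are
independent and exponential with mean $\e^2/2$, and the $\zeta^i_I$ are independent fair signs, except that the first one equals $1$.
Indeed, resampling a sign at rate $2/\e^2$ amounts to flipping it at rate $1/\e^2$. In both cases the law of large numbers gives, for every
fixed bounded interval $J\subset\R_+$,
\begin{equation}\label{eq:lln}
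\e^{-2}\sum_{I\in\Pi^i,\ I\subset J}|I|^2\longrightarrow|J|\qquad\text{in probability.}
\end{equation}
Let $\cg=\sigma(\Pi^1,\Pi^2)$ and $x_I=\ka_\eta*\1_I$. Then
$$
Z=\e^{-2}\sum_{I\in\Pi^1,\,I'\in\Pi^2}\zeta^1_I\zeta^2_{I'}\,a_{II'},\qquad a_{II'}=\int_0^1x_I\,dx_{I'} .
$$
Write $I<I'$ if $\sup I\le\inf I'$. Given $\cg$, the products $\zeta^1_I\zeta^2_{I'}$ are orthonormal, and those with $I<I'$ are centered.
Hence, for every $x\in\R$,
$$
E[(Z-x)^2\,|\,\cg]\ge S:=\e^{-4}\sum_{I<I'}a_{II'}^2 .
$$

\noindent{\it (ii) Divergence of $S$.}
Let $I<I'$ be contained in $[0,1/2]$ and at distance at least $\eta$ from each other. The functions $x_I,x_{I'}$ are nonnegative, and $x_{I'}$
vanishes before $\inf I'$. An integration by parts gives
$$
a_{II'}\ge-\int_0^1x_{I'}\,dx_I=\al\int_Idr\int_{I'}dr'\int_{r'}^1(u-r'+\eta)^{-\al}(u-r+\eta)^{-\al-1}du .
$$
Keeping only $u\le2r'-r$ and using $\eta\le r'-r$, we find
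$$
a_{II'}\ge c\int_I\int_{I'}(r'-r)^{-2\al}dr'dr .
$$
Now fix intervals $J<J'$ in $[0,1/2]$ at positive distance. By \eqref{eq:lln}, the pairs $I\subset J$, $I'\subset J'$ contribute to $S$ at least
$$
\tfrac12c^2\,|J|\,|J'|\,(\sup J'-\inf J)^{-4\al},
$$
with probability tending to one as $(\e,\eta)\to0$. Summing over finitely many disjoint rectangles $J\times J'$, we obtain $c^2/2$ times the lower Riemann sums of
$\iint_{0<r<r'<1/2}(r'-r)^{-4\al}dr\,dr'$. This integral is infinite, so $S\to\infty$ in probability.

\smallskip\noindent{\it (iii) Conclusion.}
Given $\cg$, $Z-x$ is a multilinear polynomial of degree at most two in independent, centered, uniformly bounded variables of variance one.
For such polynomials the $L^4$ norm is at most a fixed multiple of the $L^2$ norm, by hypercontractivity (see \cite[Section 3]{MOO}).
The Paley--Zygmund inequality then provides $c_0>0$ such that $P((Z-x)^2\ge S/2\,|\,\cg)\ge2c_0$. By step (ii), for every $A>0$,
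$$
\liminf_{(\e,\eta)\to0}\ \inf_{x\in\R}P(|Z-x|>A)\ge2c_0 .
$$
By Lemmas \ref{lem:noise}(a) and \ref{lem:kernel} and Kolmogorov's criterion, there is $R$ such that $P(\sup|X^1|>R)\le c_0$ for all $\e,\eta$.
Take a smooth compactly supported $\chi$ with $\chi(x)=x$ on $[-R,R]$, and consider the system $dy^1=dX^1$, $dy^2=\chi(y^1)\,dX^2$ started at $0$.
Its second component at time $1$ equals $Z$ with probability at least $1-c_0$, which proves the theorem.
\end{proof}

\section{Some technical lemmas}\label{sec:tech}

The first lemma contains what we need about the noise. Part (a) is known \cite{DJ,BNRT,BRT}, and part (b) is an application of
\cite{KMT,MR}.

\begin{lemma}\label{lem:noise}
Let $\theta$ be one component of either noise in \eqref{eq:noise}.

\noindent{\rm(a)} For $f\in L^2([0,1])$ and $p\ge1$, we have $|\int_0^1f(r)\theta(r)dr|_p\le C\sqrt p\,\|f\|_{L^2}$, with $C$ independent of $p$.

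\noindent{\rm(b)} The process $\theta$ can be coupled with a Wiener process $W$ so that, for every $p\ge1$,
$$
\Big|\sup_{t\le1}\Big|\int_0^t\theta(r)dr-W_t\Big|\,\Big|_p\le C_p\,\e\log(1/\e).
$$
\end{lemma}

\begin{proof}
(a) In the Donsker case the integral is $\sum c_j\zeta_j$ with $\sum c_j^2\le\|f\|_{L^2}^2$, and Hoeffding's inequality applies.
In the Kac--Stroock case, put $Q(r)=\e^{-2}e^{-2r/\e^2}$. For $r_1<\dots<r_{2m}$ we have
$E\prod_j\theta(r_j)=\prod_{j\le m}Q(r_{2j}-r_{2j-1})$. Since $\int_0^\infty Q=1/2$,
$$
E\Big(\int_0^1f\theta\Big)^{2m}\le\frac{(2m)!}{m!}\Big(\iint_{r<r'}|f(r)f(r')|Q(r'-r)\,dr\,dr'\Big)^m
\le\frac{(2m)!}{2^mm!}\|f\|_{L^2}^{2m}.
$$

(b) We use the following inequality for partial sums $S_j$. On a suitable space there is a Wiener process $W$ such that, for all $m\ge2$ and $x>0$,
\begin{equation}\label{eq:kmt}
P\Big(\max_{j\le m}|S_j-W_j|\ge C\log m+x\Big)\le Ce^{-x/C}.
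\end{equation}
It holds for bounded, centered i.i.d.\ summands of variance one \cite{KMT}. By \cite[Theorem 1.1]{MR}, it also holds when the summands are a bounded centered
function, with asymptotic variance one, of a stationary Markov chain which is aperiodic, Harris recurrent and geometrically ergodic, and which satisfies a one-step
minorization condition.

Write $\theta(r)=\e^{-1}\xi(r/\e^2)$ and $S_t=\int_0^t\xi$. In the Donsker case \eqref{eq:kmt} applies directly. In the Kac--Stroock case, realize $\xi$ as a sign
resampled at rate $2$, and let $\tilde\xi$ be the stationary process obtained by making the first sign fair. The primitives of $\xi$ and $\tilde\xi$ differ by at most
twice the first resampling time, which is exponential. The chain $(\tilde\xi(j),\int_{j-1}^j\tilde\xi)$ is stationary and bounded. The set where its first coordinate equals $1$ is an
atom, reached in one step from every state with probability at least $(1-e^{-2})/2$. The asymptotic variance of the second coordinate is
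$2\int_0^\infty e^{-2t}dt=1$. So all the above conditions hold, and \eqref{eq:kmt} is valid for $\tilde\xi$, hence for $\xi$.

Between consecutive integers, $S$ moves by a bounded amount. The largest oscillation of $W$ over the unit intervals of $[0,m]$ is $O(\sqrt{\log m})$ in $L^p$,
by \eqref{eq:max}. It remains to take $m=\lceil\e^{-2}\rceil$ and to replace $W_t$ by $\e W_{t/\e^2}$.
\end{proof}

We turn to the kernels. All norms in the next two lemmas are taken on $\R$.

\begin{lemma}\label{lem:kernel}
For $0<H<1/2$, $\eta\ge0$ and $h>0$,
$$
\|\nabla_h\ka_\eta\|_{L^2}+\|\ka_0-\ka_h\|_{L^2}\le Ch^H,\qquad
\|\nabla_h\ka_\eta\|_{L^1}\le Ch^{H+\frac12},\qquad
\|\nabla_h\ka_\eta\|_{L^2}^2\le2h\,\eta^{-2\al}.
$$
\end{lemma}

\begin{proof}
We have $\|\nabla_h\ka_\eta\|_{L^2}^2=\int_0^h\ka_\eta^2+\int_0^\infty(\ka_\eta-\ka_{\eta+h})^2$. Since $u^{-\al}$ is decreasing and convex, both terms
are largest at $\eta=0$. There they are finite and, by scaling, proportional to $h^{2H}$. The other two bounds follow from
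$\|\nabla_h\ka_\eta\|_{L^1}=2\int_0^h\ka_\eta$ and $\sup|\nabla_h\ka_\eta|\le\eta^{-\al}$.
\end{proof}

\begin{lemma}\label{lem:hyp}
Let $1/4<H<1/2$. The processes $X^{\e,\eta}$ and $B^{(j)}$ satisfy Hypothesis~\ref{hyp}, with constants independent of $\e$, $\eta$ and $j$.
\end{lemma}

\begin{proof}
We consider one component. Let $\ell=t-s$ and $[F]_\nu\le1$, and extend $F$ by zero outside $[s,t]$.

\smallskip\noindent{\it (i) An $L^2$ estimate.}
For $h\le\ell$ we have $\|\nabla_hF\|_{L^2}^2\le\ell(h/\ell)^{2\nu}+2h$, and for all $h$ we have $\|\nabla_hF\|_{L^2}\le2\sqrt\ell$. As $2\nu<1$, it follows that
$$
\|\nabla_hF\|_{L^2}\le\psi(h):=2\sqrt\ell\,\min(1,h/\ell)^\nu .
$$
Define the Marchaud type operator
$$
K_\eta F=-\al\int_0^\infty\nabla_hF\,(h+\eta)^{-\al-1}dh .
$$
Since $\nu>\al$, Minkowski's inequality gives
\begin{equation}\label{eq:K}
\|K_\eta F\|_{L^2}\le\al\int_0^\infty\psi(h)h^{-\al-1}dh=C\ell^{\frac12-\al}=C\ell^H .
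\end{equation}

\noindent{\it (ii) The process $X^{\e,\eta}$.}
On $[0,1]$, $\theta^\e$ is a finite sum $\sum c_i\1_{[t_i,\infty)}$. Hence $X^{\e,\eta}$ is absolutely continuous, with derivative
$\sum c_i\ka_\eta(\cdot-t_i)$, and this derivative converges in $L^1([0,1])$ to that of $X^{\e,0}$ as $\eta\to0$. For $\eta>0$, differentiating \eqref{eq:X} gives
$$
\dot X^{\e,\eta}_u=\eta^{-\al}\theta^\e(u)-\al\int_0^u(u-r+\eta)^{-\al-1}\theta^\e(r)\,dr .
$$
By Fubini's theorem, $\int F\,dX^{\e,\eta}=\int_0^1K_\eta F(r)\theta^\e(r)dr$. So \eqref{eq:hyp} follows from \eqref{eq:K} and Lemma \ref{lem:noise}(a).
Fatou's lemma extends it to $\eta=0$.

\smallskip\noindent{\it (iii) The process $B^{(j)}$.}
Let $h_0=2^{-j}$, and let $P_j$ be the operator which averages a function over each interval of the grid $h_0\mathbb Z$. Since
$K_0\1_{[0,u]}=\ka_0(u-\cdot)$ almost everywhere on $[0,1]$, we have
$$
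\int F\,dB^{(j)}=\int_0^1K_0P_jF(r)\,dW_r .
$$
In view of the proof of \eqref{eq:K}, it suffices to show that $\|\nabla_hP_jF\|_{L^2}\le3\psi(h)$. For $h\ge h_0$ this follows from
$$
\|P_jF-F\|_{L^2}^2\le\frac1{h_0}\int_0^{h_0}\|\nabla_uF\|_{L^2}^2\,du\le\psi(h_0)^2 .
$$
For $h<h_0$, we use that $P_jF$ is a step function, that $P_j$ commutes with $\nabla_{h_0}$, and that $\psi(h)^2/h$ decreases. This gives
$$
\|\nabla_hP_jF\|_{L^2}^2=\frac h{h_0}\|P_j\nabla_{h_0}F\|_{L^2}^2\le\frac h{h_0}\psi(h_0)^2\le\psi(h)^2 ,
$$
which completes the proof.
\end{proof}

\begin{remark}\label{rem:same}
By dominated convergence, step (iii) also shows that $K_0P_jF\to K_0F$ in $L^2$. With Lemma \ref{lem:repr}, it follows that for distinct $i,k\ge1$,
$\bB^{ik}_{st}$ is the Wiener integral of $\delta B^i_{s\cdot}$ against $B^k$, taken conditionally on $B^i$. This is the L\'evy area used in \cite{BNRT}.
\end{remark}

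The last lemma is a version of the Garsia type and sewing estimates of \cite{Gu}.

\begin{lemma}\label{lem:incr}
Let $\mu>0$, and let $g$ be a random continuous function of $0\le s\le t\le1$ such that $|\delta g_{sut}|\le R(t-s)^\mu$ for a random variable $R$.

\noindent{\rm(a)} If $|g_{st}|_p\le A(t-s)^{\mu'}$ with $\mu'>\mu+1/p$, then $\big|\,\|g\|_\mu\big|_p\le C(A+|R|_p)$.

\noindent{\rm(b)} Suppose that $\mu>1$, and that for every interval the sum of $g$ over its $2^j$ equal pieces tends to $0$ as $j\to\infty$. Then $\|g\|_\mu\le CR$.
\end{lemma}

\begin{proof}
(a) Let $G_j$ be the maximum of $|g|$ over the dyadic intervals of length $2^{-j}$, so that $|G_j|_p\le A2^{-j(\mu'-1/p)}$. An interval $[s,t]$ with dyadic
endpoints can be split into at most two parts, each a union of consecutive dyadic intervals of strictly monotone lengths. In each part, remove the intervals one at a time,
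starting from the longest. Each removal produces a term $\delta g$ over an interval at most twice as long as the one removed. Hence
$$
|g_{st}|\le R(t-s)^\mu+2\sum_{2^{-j}\le t-s}\big(G_j+R\,2^{(1-j)\mu}\big).
$$
By continuity, $\|g\|_\mu\le CR+2\sum_j2^{j\mu}G_j$, and we take $L^p$ norms.

(b) The difference between $g_{st}$ and the sum over $2^j$ equal pieces is at most
$\sum_{i<j}2^iR(2^{-i}(t-s))^\mu\le CR(t-s)^\mu$.
\end{proof}

\end{document}
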